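\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Res}{\mathsf{Res}}
\newcommand{\ER}{\mathsf{ER}}
\newcommand{\BC}{\mathsf{BC}^-}
\newcommand{\RAT}{\mathsf{RAT}^-}
\newcommand{\SBC}{\mathsf{SBC}^-}
\newcommand{\GER}{\mathsf{GER}^-}
\newcommand{\SPR}{\mathsf{SPR}^-}
\newcommand{\PR}{\mathsf{PR}^-}
\newcommand{\SR}{\mathsf{SR}^-}
\newcommand{\DBC}{\mathsf{DBC}^-}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\base}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Copy}{\mathrm{Copy}}
\newcommand{\Ppl}{\Phi^{\mathrm{plain}}}
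\newcommand{\Pse}{\Phi^{\mathrm{sealed}}}
\newcommand{\Pmu}{\Phi^{\mathrm{min}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\gate}{gate}

\title{Optimal separations between redundancy rules\\ without new variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Redundancy rules extend resolution with clauses that preserve satisfiability but need not be implied. When new variables are forbidden, the strength of the resulting system depends on the rule. Yolcu and Heule showed that two such systems, $\RAT$ and $\GER$, are exponentially separated from each other. We prove this with the largest possible gap. In each direction, the separating formulas are 3-CNFs with $O(n)$ clauses that have proofs of size $O(n)$ in one system and require size $2^{\Omega(n)}$ in the other. The formulas that are easy for $\GER$ remain hard when $\RAT$ is replaced by the much stronger substitution redundancy system $\SR$.

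More generally, order the systems $\BC$, $\RAT$, $\SBC$, $\GER$, $\SPR$, $\PR$, $\SR$, and $\DBC$ by the known simulations. For every nonempty upward-closed set of them, we give 3-CNFs with $O(n)$ clauses that have proofs of size $O(n)$ in all systems in the set and require size $2^{\Omega(n)}$ in all the others. We also determine which sets are realized in this way by minimally unsatisfiable formulas of linear length.
\end{abstract}

\section{Introduction}

\subsection{Redundancy rules and new variables}

Every clause in a resolution proof follows from the input. A redundancy rule is more permissive. It adds a clause $C$ to a formula $\Delta$ when it can certify that any assignment satisfying $\Delta$ and falsifying $C$ can be repaired into one satisfying both. The standard systems of this kind differ in three respects.
\begin{itemize}
\item \emph{The repair.} Blocked clauses (BC) and resolution asymmetric tautologies (RAT) flip one variable of $C$. Set-blocked clauses (SBC) and subset propagation redundancy (SPR) flip several. Propagation redundancy (PR) applies any partial assignment, and substitution redundancy (SR) may also replace variables by literals.
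\item \emph{The check.} BC and SBC verify the repair by inspecting the affected clauses. The other four rules use unit propagation.
\item \emph{Deletion.} Generalized extended resolution (GER) is BC with the ability to set input clauses aside and restore them later. In DBC, any clause can be deleted at any time.
\end{itemize}
If new variables are allowed, all of these systems are equivalent to extended resolution~\cite{Kul99,KRHB20,BT21}. A superscript ``$-$'' marks the version that may use only the variables of the input. For those versions, we determine which of the differences above affect proof size, and by how much.

\subsection{Related work}

\subsubsection{Proof complexity}

Kullmann~\cite{Kul99} introduced GER and proved that the pigeonhole principle is hard for $\GER$. The rules RAT, SBC, and (S)PR come from \cite{JHB12}, \cite{KSTB18}, and \cite{HKB20}, respectively. Buss and Thapen~\cite{BT21} introduced SR and proved that the bit pigeonhole principle is hard for $\RAT$. They also showed that $\SPR$ has short proofs of many standard hard formulas, including the Tseitin formulas.

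The closest earlier work is by Yolcu and Heule~\cite{YH23}. Their main theorem separates $\RAT$ from $\GER$ and $\GER$ from $\RAT$, and they also separate $\SBC$ from both. Their method is to place the extension variables of a short extended resolution proof in the input, behind guard clauses that only one of two systems can get past. Yolcu~\cite{Yol24} then proved a lower bound for $\SBC$ and separated both $\RAT$ and $\GER$ from it. These separations are built on pigeonhole principles with $n$ holes, which have unbounded width and at least $n^3/2$ clauses. In terms of the length $N$ of the formula, the stated bounds of $2^{\Omega(n)}$ are thus no better than $2^{\Omega(N^{1/3})}$. The published lower bounds known to us do not reach $\SPR$.

With arbitrary deletion, the distinctions between the rules disappear. Extending~\cite{KRHB20,BT21}, Chi~\cite[Theorem~1.1]{Chi26} showed that $\DBC$ polynomially simulates $\SR$, even if the latter is also given deletion.

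\subsubsection{SAT solving}

RAT with deletion is the usual format for certifying the answers of SAT solvers~\cite{WHH14}, and PR without new variables has been used for proof search~\cite{HKSB17}. Parity constraints, from which our formulas are built, are a common test case. For instance, Chew and Heule~\cite{CH20} refute certain parity formulas in $O(n\log n)$ steps using RAT with deletion and without new variables.

\subsection{Results}

Our first result is the optimal form of the main theorem of~\cite{YH23}. In its second half, the system on the losing side is also much stronger.

\begin{theorem}\label{thm:two}
There is a sequence of 3-CNFs with $O(n)$ clauses that have $\RAT$ proofs of size $O(n)$ and require $\GER$ proofs of size $2^{\Omega(n)}$. There is also a sequence of 3-CNFs with $O(n)$ clauses that have $\GER$ proofs of size $O(n)$ and require proofs of size $2^{\Omega(n)}$ in $\RAT$, and even in $\SR$.
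\end{theorem}

An unsatisfiable formula with $O(n)$ variables has a resolution proof of size $2^{O(n)}$, so the lower bounds are tight up to the constant in the exponent. The short proofs contain $O(n)$ literal occurrences in total. Measured against the combined length of the formula and its short proof, no larger gap is possible.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.75,yscale=0.85]
\node (res) at (0,0) {$\Res$};
\node (bc) at (1,0) {$\BC$};
\node (rat) at (2,1.3) {$\RAT$};
\node (sbc) at (2,0) {$\SBC$};
\node (spr) at (3,0.65) {$\SPR$};
\node (pr) at (4,0.65) {$\PR$};
\node (sr) at (5,0.65) {$\SR$};
\node (ger) at (3.5,-1.2) {$\GER$};
\node (dbc) at (6,0) {$\DBC$};
\foreach \a/\b in {res/bc,bc/rat,bc/sbc,rat/spr,sbc/spr,spr/pr,pr/sr,sr/dbc,bc/ger,ger/dbc}
  \draw[->] (\a) -- (\b);
\end{tikzpicture}
\caption{The set $\cS$ of nine systems, where $\Res$ is resolution. We write $Q\preceq P$ if a directed path, possibly empty, leads from $Q$ to $P$. In that case $P$ simulates $Q$. The last arrow out of $\SR$ is due to~\cite{Chi26}, and the others follow from the definitions.}
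\label{fig:order}
\end{figure}

Theorem~\ref{thm:two} is a special case of a classification. For any sequence of formulas, the systems of Figure~\ref{fig:order} in which it has polynomial-size proofs form an upward-closed set. Every such set that is neither empty nor all of $\cS$ occurs, and it occurs with the optimal gap.

\begin{theorem}\label{thm:all}
Let $\cU\subseteq\cS\setminus\{\Res\}$ be nonempty and upward closed under $\preceq$. There is a sequence $(\Theta_n)$ of unsatisfiable 3-CNFs with $O(n)$ clauses such that
\[
\size_P(\Theta_n)=O(n)\ \text{ for all } P\in\cU,
\qquad
\size_Q(\Theta_n)=2^{\Omega(n)}\ \text{ for all } Q\in\cS\setminus\cU .
\]
\end{theorem}

In particular, Figure~\ref{fig:order} shows all of the simulations among these systems, and $\GER$ is incomparable with each of $\RAT$, $\SBC$, $\SPR$, $\PR$, and $\SR$.

The guard clauses in \cite{YH23,Yol24} play no part in making the formulas unsatisfiable, so one may ask whether the separations depend on superfluous clauses. Our last result says exactly when they do.

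\begin{theorem}\label{thm:mu}
Let $\cU$ be as in Theorem~\ref{thm:all}. The size bounds of that theorem are attained by a sequence of minimally unsatisfiable CNFs with $O(n)$ literal occurrences if and only if $\cU$ contains both or neither of $\BC$ and $\GER$.
\end{theorem}

We follow the guarding strategy of~\cite{YH23}, which in turn builds on a padding lemma of Buss and Thapen~\cite[Lemma~2.2]{BT21}. Three further ingredients are needed.
\begin{itemize}
\item \emph{A linear-size extended resolution proof of a hard formula.} Tseitin formulas on expanders are hard for resolution~\cite{Urq87}. We take an expander obtained by repeated 2-lifts~\cite{BL06,MSS15} and undo the lifts one at a time, at a cost that decreases geometrically.
\item \emph{Rigidity.} We add random parity constraints so that the identity is the only local repair (Lemma~\ref{lem:rigid}).
\item \emph{A single key.} All of the extension variables are guarded by one variable, the key. For each system we design a lock of linear size that lets this system, and only those above it, set the key.
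\end{itemize}
The lower bound uses several standard tools: the locally consistent assignments of Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08}, closure in expanders~\cite{AR03}, and the greedy removal of wide clauses~\cite{CEI96,BW01}. The plan of showing that narrow redundancy steps achieve nothing is the one that Buss and Thapen~\cite[Section~5]{BT21} used for $\RAT$.

\subsection{Open questions}

Theorem~\ref{thm:all} omits the empty set because we prove no lower bound for $\DBC$. The following question, raised in~\cite{BT21}, remains open. See~\cite{Chi26} for simulations that a separating formula would have to defeat.

\begin{question}
Does $\DBC$ simulate extended resolution?
\end{question}

Our formulas are obtained by the probabilistic method, and we have not tried to optimize the constants.

\begin{question}
Does Theorem~\ref{thm:all} hold for formulas constructible in deterministic polynomial time?
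\end{question}

\section{Preliminaries}

\subsection{Propositional logic}

Our notation is mostly that of~\cite{BT21,YH23}. A \emph{clause} is a set of literals with no complementary pair, and a \emph{CNF} is a set of clauses. In a \emph{3-CNF}, each clause has at most three literals. An unsatisfiable CNF is \emph{minimally unsatisfiable} if its proper subsets are satisfiable. We write $\ol p$ for the negation of a literal $p$ and $\bot$ for the empty clause. For a set $L$ of literals, $\ol L=\{\ol p : p\in L\}$. For a clause $C$, we identify $\ol C$ with the partial assignment on $\var(C)$ that falsifies $C$.

A \emph{substitution} $\tau$ maps each variable to a literal or to a constant $0$ or $1$, and it extends to literals in the natural way. A partial assignment is a substitution that leaves the variables outside its domain unchanged. We say that $\tau$ \emph{satisfies} $C$ if $\tau(C)$ contains $1$ or a complementary pair. Otherwise, $C|_\tau=\tau(C)\setminus\{0\}$. The CNF $\Delta|_\tau$ consists of the clauses $C|_\tau$ for those $C\in\Delta$ that $\tau$ does not satisfy.

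\subsection{Resolution and extended resolution}

A \emph{resolution proof} of $\Gamma$ is a sequence of CNFs that starts with $\Gamma$ and ends with a CNF containing $\bot$. Each step adds a resolvent of two current clauses or a weakening of one. The \emph{size} of a proof is the length of the sequence, and $\size_P(\Gamma)$ is the least size of a proof of $\Gamma$ in the system $P$. If $\Gamma$ implies $C$ and they have $k$ variables in total, then $C$ can be derived from $\Gamma$ in $2^{O(k)}$ steps.

We write $\Delta\vdash_1 L$ if unit propagation on $\Delta$ reaches a conflict after the literals in $L$ are set to false. For a CNF $\Delta'$, we write $\Delta\vdash_1\Delta'$ if $\Delta\vdash_1 D$ for all $D\in\Delta'$. A resolvent or weakening $C$ of clauses in $\Delta$ satisfies $\Delta\vdash_1 C$.

The clauses
\[
\gate(x;p,q)=\{\ol x\lor p,\ \ \ol x\lor q,\ \ x\lor\ol p\lor\ol q\}
\]
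express $x\leftrightarrow p\land q$. An \emph{extended resolution} ($\ER$) proof of $\Gamma$ is a pair $(\Lambda,\Pi)$. Here $\Lambda$ is the union of a sequence of gates, each of which defines a fresh variable from earlier ones, and $\Pi$ is a resolution proof of $\Gamma\cup\Lambda$. Its size is $|\Lambda|+|\Pi|$.

\section{Inference rules}

\begin{definition}
Let $C$ be a clause and $\Delta$ a CNF. With respect to $\Delta$, the clause $C$ is
\begin{itemize}
\item \emph{set-blocked} for a nonempty $L\subseteq C$ if $(C\setminus L)\cup(D\setminus\ol L)$ contains a complementary pair whenever $D\in\Delta$ meets $\ol L$ and is disjoint from $L$;
\item \emph{blocked} for $p\in C$ if it is set-blocked for $\{p\}$;
\item a \emph{RAT} for $p\in C$ if $\Delta\vdash_1(C\setminus\{p\})\cup(D\setminus\{\ol p\})$ whenever $\ol p\in D\in\Delta$.
\end{itemize}
\end{definition}

\begin{definition}
Let $\alpha=\ol C$. A \emph{witness} for $C$ with respect to $\Delta$ is a substitution $\tau$ that satisfies $C$ and has $\Delta|_\alpha\vdash_1\Delta|_\tau$. The clause $C$ is \emph{SR} if it has a witness, \emph{PR} if it has a witness that is a partial assignment, and \emph{SPR} if it has a witness that is a partial assignment with domain $\var(C)$.
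\end{definition}

The systems $\BC$, $\SBC$, $\RAT$, $\SPR$, $\PR$, and $\SR$ extend resolution with steps that add a clause of the corresponding kind with respect to the current CNF. The system $\DBC$ extends $\BC$ with steps that delete a clause. In all of them, every clause must be over the variables of the input. Some authors also allow the addition of any $C$ with $\Delta\vdash_1 C$, and Lemma~\ref{lem:lower} covers such steps as well.

For $\GER$, we use Kullmann's characterization of blocked extensions~\cite[Lemma~6.5]{Kul99}.

\begin{definition}
A CNF $\Lambda$ is a \emph{blocked extension} for $\Gamma$ if, for some $\Gamma'\subseteq\Gamma$, the clauses of $\Lambda\cup(\Gamma\setminus\Gamma')$ can be added to $\Gamma'$ one at a time so that each is blocked when it is added. A $\GER$ proof of $\Gamma$ is a pair $(\Lambda,\Pi)$ over $\var(\Gamma)$, where $\Lambda$ is a blocked extension for $\Gamma$ and $\Pi$ is a resolution proof of $\Gamma\cup\Lambda$. Its size is $|\Lambda|+|\Pi|$.
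\end{definition}

\subsection{Useful facts}

The clauses of a gate for a fresh variable can be added as blocked clauses. A clause that is blocked with respect to $\Delta$ is blocked with respect to every subset of $\Delta$. Hence a $\BC$ proof becomes a $\GER$ proof when its blocked clause additions are moved to the front.

The next two lemmas are known~\cite{HKB20,BT21,YH23}. For $L\subseteq C$, let $\alpha^L$ be the assignment on $\var(C)$ that makes $L$ true and $C\setminus L$ false.

\begin{lemma}\label{lem:witness}
If $C$ is set-blocked for $L$ with respect to $\Delta$, then $\alpha^L$ is a witness for $C$, and it satisfies every clause of $\Delta$ that meets $\ol L$. If $C$ is a RAT for $p$, then $\alpha^{\{p\}}$ is a witness for $C$.
\end{lemma}
\begin{proof}
Let $\tau=\alpha^L$, where $L=\{p\}$ in the case of a RAT. Let $D\in\Delta$ be a clause that $\tau$ does not satisfy, so $D\cap L=\varnothing$. If also $D\cap\ol L=\varnothing$, then $D|_\tau=D|_\alpha\in\Delta|_\alpha$. Suppose that $D$ meets $\ol L$. If $C$ is set-blocked, then $D$ contains the negation of a literal in $C\setminus L$, so $\tau$ satisfies $D$, a contradiction. If $C$ is a RAT, then restricting the unit propagation in the definition by $\alpha$ gives $\Delta|_\alpha\vdash_1 D|_\tau$.
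\end{proof}

\begin{lemma}\label{lem:ger}
If no clause of $\Gamma$ is blocked with respect to $\Gamma$, then $\size_{\GER}(\Gamma)\ge\size_{\BC}(\Gamma)$. This applies in particular when $\Gamma$ is minimally unsatisfiable.
\end{lemma}
\begin{proof}
If $\Gamma'\ne\Gamma$ in the definition of a blocked extension, then the last clause of $\Gamma\setminus\Gamma'$ to be added is blocked with respect to $\Gamma$. So $\Gamma'=\Gamma$, and the $\GER$ proof is a $\BC$ proof. The last claim holds because removing a blocked clause preserves unsatisfiability.
\end{proof}

\section{A rigid system of parity constraints}\label{sec:core}

\subsection{The system}

A \emph{2-lift} of a graph replaces each vertex by a pair of vertices and each edge by a perfect matching between the two pairs. Marcus, Spielman, and Srivastava~\cite[Theorem~5.5 and its proof]{MSS15} showed that for every $d\ge3$ there is an infinite sequence of $d$-regular graphs, starting with $K_{d,d}$, in which each graph is a 2-lift of the previous one and has second largest eigenvalue at most $2\sqrt{d-1}$. Let $G_0,G_1,\dots$ be such a sequence for $d=26$. In each $G_i$, a set $S$ of at most half of the vertices has at least $\frac{26-10}{2}|S|=8|S|$ edges leaving it~\cite[Theorem~2.4]{HLW06}.

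Fix a large $h$. The graph $G_h$ has $n=676\cdot2^h$ edges and $n/13$ vertices. It suffices to prove our theorems for these values of $n$, since consecutive ones differ by a factor of two. Let $V=\{v_1,\dots,v_n\}$ contain one variable for each edge. We identify truth values with $\mathbb F_2$ and call an affine function of $V$ over $\mathbb F_2$ a \emph{form}.

Let $K=10^8$. The system $\cE$ has two kinds of equations.
\begin{itemize}
\item Each vertex of $G_h$ has a \emph{vertex equation}, which says that the sum of its edge variables equals its \emph{charge}. One vertex has charge $1$ and the others have charge $0$.
\item For each $v\in V$ there are $K$ \emph{random equations} $v+a_1+\dots+a_{10}=0$. All of the $a_i$ are chosen from $V$ uniformly and independently, and repeated variables cancel.
\end{itemize}
The vertex equations sum to $0=1$, so $\cE$ has no solution. We write an equation $e$ as $f_e=0$, where $f_e$ is a form. For $S\subseteq\cE$, let $f_S=\sum_{e\in S}f_e$, and let $\partial S$ be the set of variables that occur in exactly one equation of $S$. Note that $\partial S\subseteq\var(f_S)$.

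Given sets $(N_v)_{v\in V}$ of variables, call an equation $e$ \emph{linked} if it has distinct variables $v,v'$ for which there is a sequence of variables $a_0\in N_v,\,a_1,\,\dots,\,a_k\in N_{v'}$, with $0\le k\le300$, in which any two consecutive variables occur together in an equation other than $e$.

\begin{lemma}\label{lem:random}
There is a constant $0<\gamma\le1/26$ such that the following hold with probability $1-o(1)$, where $r=\lfloor\gamma n\rfloor$.
\begin{enumerate}
\item[(R1)] Every set $S$ of at most $r$ equations has $|\partial S|\ge4|S|$.
\item[(R2)] Every nonempty $X\subseteq V$ meets some equation in an odd number of variables. If $|X|\le n/20$, then $X$ meets some equation in exactly one variable.
\item[(R3)] If $X,Y\subseteq V$ each have more than $n/20$ elements, then at least $10^5n$ equations meet both $X$ and $Y$.
\item[(R4)] If each set $N_v$ has at most $27$ elements and no variable lies in more than $2\sqrt n$ of these sets, then fewer than $10^5n$ equations are linked.
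\end{enumerate}
\end{lemma}

The proof consists of union bounds and is given in Appendix~\ref{app:random}. From now on, $\cE$ is a fixed system with these properties. By (R1), each equation has between $4$ and $26$ variables.

\subsection{A linear-size extended resolution proof}

We encode $\cE$ as a 3-CNF $\Gamma$ with $O(n)$ clauses. For an equation $a_1+\dots+a_k=c$, take private variables $z_2,\dots,z_{k-2}$ and let $z_1$ stand for $a_1$. Impose the constraints $z_i=z_{i-1}+a_i$ for $2\le i\le k-2$ and $z_{k-2}+a_{k-1}+a_k=c$. Each constraint is written as four clauses.

\begin{lemma}\label{lem:er}
The formula $\Gamma$ has an $\ER$ proof of size $O(n)$ whose clauses have bounded width.
\end{lemma}
\begin{proof}
For $i=h-1,\dots,0$, give each edge of $G_i$ a variable, defined as the sum of the variables of the two edges above it in $G_{i+1}$. A sum of two variables takes three gates. Give each vertex of $G_i$ the sum of the two charges above it. The equation of that vertex is then the sum of the equations of the two vertices above it.

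We derive the vertex equations level by level, each written as $2^{25}$ clauses. At level $h$, an equation follows from its encoding in $\Gamma$. At a lower level, it follows from the two equations above it and the gates for its $26$ edges. Each of these implications involves $O(1)$ variables and so takes $O(1)$ steps. The graphs $G_0,\dots,G_h$ have $O(n)$ vertices and edges in total. Finally, the equations of $G_0$ have total charge $1$, so they are refuted in $O(1)$ steps.
\end{proof}

We fix this proof $(\Lambda,\Pi)$ and let $x_1,\dots,x_q$ be its extension variables, in order of definition.

\subsection{Local solutions}

For $J\subseteq V$ with $|J|\le r$, let $\cF(J)$ be the family of sets $S\subseteq\cE$ with $|S|\le r$ and $\var(f_S)\subseteq J$. By (R1), each such $S$ has $|S|\le r/4$. Therefore $\cF(J)$ is closed under symmetric difference.

\begin{definition}
A \emph{local solution} is an assignment $\sigma$ to a set $J\subseteq V$ of at most $r$ variables under which $f_S=0$ for all $S\in\cF(J)$. It \emph{fixes} a form $f$ to $c$ if $f=c$ under every local solution that extends $\sigma$ and has domain $J\cup\var(f)$. We write $f\equiv_\sigma g$ if $\sigma$ fixes $f+g$ to $0$.
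\end{definition}

We apply this definition only to forms with $O(1)$ variables and to local solutions with at most $0.9r$ variables. There is thus always room for the extensions that it mentions. The empty assignment is a local solution by (R1), and a restriction of a local solution is a local solution. Every local solution fixes every $f_e$ to $0$.

\begin{lemma}\label{lem:extend}
Let $\sigma$ be a local solution with domain $J$.
\begin{enumerate}
\item[(a)] If $J\subseteq J'\subseteq V$ and $|J'|\le r$, then the local solutions with domain $J'$ that extend $\sigma$ form a nonempty affine space.
\item[(b)] A form $f$ is fixed by $\sigma$ if and only if $\var(f+f_S)\subseteq J$ for some set $S$ of at most $r$ equations. Any such $S$ has $|S|\le r/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The extensions in (a) are the solutions of the equations $f_S=0$ for $S\in\cF(J')$ and $v=\sigma(v)$ for $v\in J$. The forms $f_S$ here are closed under addition. If this system were inconsistent, one of them would therefore have all of its variables in $J$ and take the value $1$ under $\sigma$. This is impossible for a local solution.

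For (b), take $J'=J\cup\var(f)$. A form over $J'$ is constant on the solutions of this consistent system exactly when it is the sum of some $f_S$ with $S\in\cF(J')$ and a form over $J$. Conversely, any $S$ as in (b) belongs to $\cF(J')$.
\end{proof}

It follows from (a) that a sum of fixed forms is fixed to the sum of their values. Also, a form fixed by $\sigma$ is fixed to the same value by every extension of $\sigma$.

Call $J\subseteq V$ \emph{closed} if $|J|\le r/2$ and $|\var(f_S)\setminus J|\ge3|S|$ for every set $S$ of at most $r/2$ equations none of which has all of its variables in $J$.

\begin{lemma}\label{lem:closure}
Every set $J_0\subseteq V$ with $|J_0|\le r/54$ is contained in a closed set.
\end{lemma}
\begin{proof}
Choose $T$ to maximize $g(T)=3|T|-|\partial T\setminus J_0|$ among the sets of at most $r$ equations. By (R1), we have $0=g(\varnothing)\le g(T)\le|J_0|-|T|$. Let $J$ consist of $J_0$ and all variables of the equations in $T$. Then $|J|\le27|J_0|\le r/2$.

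A set $S$ as in the definition is disjoint from $T$, and $|S\cup T|\le r$. Moreover, $\partial(S\cup T)\setminus J_0$ is contained in $(\partial T\setminus J_0)\cup(\partial S\setminus J)$. Hence
\[
g(T)\ge g(S\cup T)\ge g(T)+3|S|-|\partial S\setminus J|,
\]
which gives $|\partial S\setminus J|\ge3|S|$.
\end{proof}

\begin{lemma}\label{lem:few}
Let $\sigma$ be a local solution with closed domain $J$. If $\sigma$ fixes a form $f$ with $k$ variables, then $\var(f+f_S)\subseteq J$ for some set $S$ of at most $k/3$ equations. In particular, if $v,v'\notin J$ are distinct, then $\sigma$ fixes none of $v$, $v'$, and $v+v'$.
\end{lemma}
\begin{proof}
Take $S$ from Lemma~\ref{lem:extend}(b), and remove the equations whose variables all lie in $J$. Then $3|S|\le|\var(f_S)\setminus J|=|\var(f)\setminus J|\le k$.
\end{proof}

\subsection{Rigidity}

The next lemma says that a map given by short forms can preserve $\cE$ only by being the identity. We write $f_e(\varphi)$ for the result of replacing each variable $v$ in $f_e$ by $\varphi_v$.

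\begin{lemma}\label{lem:rigid}
Let $\sigma$ be a local solution with closed domain $J$. Let $(\varphi_v)_{v\in V}$ be forms with at most $26$ variables each, such that no variable outside $J$ occurs in more than $\sqrt n$ of them. If $f_e(\varphi)\equiv_\sigma0$ for all $e\in\cE$, then $\varphi_v\equiv_\sigma v$ for all $v\in V$.
\end{lemma}
\begin{proof}
Let $\varphi^0_v=\varphi_v$ and $\varphi^1_v=\varphi_v+v$. For $b\in\{0,1\}$, let $X_b$ be the set of $v$ such that $\sigma$ does not fix $\varphi^b_v$. For every equation $e$, the sum $\sum_{v\in\var(e)}\varphi^b_v$ is fixed, and for $b=1$ it is fixed to $0$.

The set $X_0$ is nonempty, since otherwise the values of the forms $\varphi_v$ would solve $\cE$. Suppose that $X_1$ is empty. The variables $v$ with $\varphi^1_v\equiv_\sigma1$ then meet every equation an even number of times. By (R2) there are no such variables, which is the desired conclusion.

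It remains to rule out that both sets are nonempty. Neither can meet an equation in exactly one variable, because the sum for that equation would not be fixed. By (R2), both have more than $n/20$ elements. By (R3), at least $10^5n$ equations meet both. The sets
\[
N_v=(\var(\varphi_v)\setminus J)\cup\{v\}
\]
satisfy the hypothesis of (R4). We reach a contradiction by showing that every equation $e$ meeting both $X_0$ and $X_1$ is linked.

The form $f_e(\varphi)$ is fixed and has at most $26^2$ variables. Lemma~\ref{lem:few} gives a set $S$ of at most $300$ equations with $\var(f_e(\varphi)+f_S)\subseteq J$. Let $b=1$ if $e\in S$, and let $b=0$ otherwise. In both cases,
\[
\sum_{v\in\var(e)}\varphi^b_v+\sum_{e'\in S\setminus\{e\}}f_{e'}
\]
has no variables outside $J$. Form a graph on the summands by joining two of them when they share a variable outside $J$. The sum over each connected component also has no variables outside $J$.

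Pick $v\in\var(e)\cap X_b$. If the component of $\varphi^b_v$ contained no $\varphi^b_{v'}$ with $v'\ne v$, then Lemma~\ref{lem:extend}(b) would show that $\varphi^b_v$ is fixed. So there is a path from $\varphi^b_v$ to some $\varphi^b_{v'}$ with $v'\ne v$, and a shortest such path has only equations of $S\setminus\{e\}$ in its interior. The shared variables along this path show that $e$ is linked.
\end{proof}

\section{Optimal separations}

Fix a set $\cU$ as in Theorem~\ref{thm:all}. Note that $\DBC\in\cU$.

\subsection{The formulas}

For each system $P\ne\Res$, we define a \emph{lock}. It has a \emph{key} variable $u$, a copy of the variables $x_1,\dots,x_q$, the \emph{guard clauses}
\[
u\lor x_1,\quad\dots,\quad u\lor x_q,
\]
and the further clauses in Table~\ref{tab:locks}. The table uses the formulas
\[
\Pair=\{\ol u\lor u',\ u\lor\ol{u'}\},\qquad
\Copy=\bigcup_{j}\{y_j\lor\ol{v_j},\ \ol{y_j}\lor v_j,\ \ol u\lor y_j\lor\ol{v_j}\}.
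\]
Throughout, $j$ ranges over $1,\dots,n-1$. The formula $\Pair$ is the guard that Yolcu and Heule~\cite{YH23} use against $\RAT$, and $\Copy$ plays the role of their guard against $\GER$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
$P$ & Further clauses & Base forms\\
\midrule
$\BC$ & none & \\
$\SBC$ & $\Pair$ & $\base{u'}=0$\\
$\RAT$ & $\Copy$ & $\base{y_j}=v_j$\\
$\SPR$ & $\Pair\cup\Copy$ & $\base{u'}=0$, $\base{y_j}=v_j$\\
$\PR$ & $\bigcup_j\gate(y_j;\ol u,v_j)$ & $\base{y_j}=v_j$\\
$\SR$ & $\bigcup_j\gate(y_j;u,v_j)$ & $\base{y_j}=0$\\
$\GER$ & $\bigcup_j\bigl(\gate(y_j;u,v_j)\cup\gate(y'_j;y_j,v_{j+1})\bigr)$ & $\base{y_j}=\base{y'_j}=0$\\
$\DBC$ & $\{\ol u\}$ & \\
\bottomrule
\end{tabular}
\caption{The locks.}
\label{tab:locks}
\end{table}

Let $\Phi$ be the union of $\Gamma$ and the locks for the minimal elements of $\cU$. The variables of each lock, other than those in $V$, are private to that lock.

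Each variable $z$ of $\Phi$ has a \emph{base form} $\base z$ with at most $26$ variables. We let $\base v=v$ for $v\in V$, and $\base{z_i}=a_1+\dots+a_i$ for the variables encoding an equation. In each lock, $\base u=0$ and $\base{x_i}=1$, and the other base forms are in the table. The base forms satisfy all lock clauses identically. Conversely, when $u=0$, the clauses of a lock force each of its variables to equal its base form, and each of these deductions uses $O(1)$ clauses.

Evaluating the base forms at $v_1=\dots=v_n=0$ gives an assignment $\beta$. It falsifies exactly one clause $C_0$ of $\Phi$, which belongs to the vertex of charge $1$. Let $C_1,\dots,C_m$ be the other clauses of $\Phi$. Using fresh \emph{control variables} $o=o_0,o_1,o_2,t_1,\dots,t_m$, we define three variants of $\Phi$:
\begin{align*}
\Ppl={}&\Phi\cup\{o\},\\
\Pse={}&\Phi\cup\{o_k,\ \ol{o_k}\lor o_{k+1} : k\in\mathbb Z_3\}\cup\{z\lor o,\ \ol z\lor o : z\in\var(\Phi)\},\\
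\Pmu={}&\{C_0\lor t_1\lor\dots\lor t_m,\ \ o\lor\ol{t_1}\lor\dots\lor\ol{t_m}\}\\
&\cup\bigcup_{i=1}^m\Bigl(\{C_i\lor t_i,\ \ol o\lor\ol{t_i}\}\cup\{o\lor t_i\lor\ol p : p\in C_i\}\Bigr).
\end{align*}
The last one uses selector variables in the style of Papadimitriou and Wolfe~\cite{PW88}. We let $\base{o_k}=1$ and $\base{t_i}=0$. All three formulas have $O(n)$ literal occurrences, and the first two are 3-CNFs.

\begin{lemma}\label{lem:variants}
No clause of $\Pse$ is blocked with respect to $\Pse$. The formula $\Pmu$ is minimally unsatisfiable.
\end{lemma}
\begin{proof}
Let $p\in C\in\Pse$. We name a clause whose resolvent with $C$ on $p$ has no complementary pair. If $p$ is over $\var(\Phi)$, then $\ol o\notin C$, and we take $\ol p\lor o$. If $p=\ol{o_k}$, we take the unit clause $o_k$. If $p=o_k$, then $\ol{o_{k+1}}\notin C$, and we take $\ol{o_k}\lor o_{k+1}$.

Consider an assignment satisfying $\Pmu$. If $o=1$, then every $t_i$ is $0$ and $\Phi$ is satisfied, which is impossible. If $o=0$, then some $t_i$ is $0$ and $C_i$ is both satisfied and falsified. So $\Pmu$ is unsatisfiable. For each of its clauses, we give an assignment that falsifies only that clause.
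\begin{itemize}
\item For $C_0\lor t_1\lor\dots\lor t_m$, extend $\beta$ by $o=1$ and set all $t_k$ to $0$. For $\ol o\lor\ol{t_i}$, change $t_i$ to $1$ in this assignment.
\item For $o\lor\ol{t_1}\lor\dots\lor\ol{t_m}$, set $o=0$ and set all $t_k$ to $1$.
\item For $C_i\lor t_i$, set $o=t_i=0$, set the other $t_k$ to $1$, and falsify $C_i$. For $o\lor t_i\lor\ol p$, change $p$ to true in this assignment.\qedhere
\end{itemize}
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Let $\Theta$ be one of the three variants, with $\Theta=\Ppl$ if $\GER$ is minimal in $\cU$. Then $\size_P(\Theta)=O(n)$ for all $P\in\cU$.
\end{lemma}
\begin{proof}
We first obtain a CNF $\Delta\supseteq\Phi\cup\{o\}$ with the following property.
\begin{quote}
$(*)$ Every clause that mentions a variable of $\Phi$ either contains $o$ or consists of a clause of $\Phi$ and zero or more literals $t_i$.
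\end{quote}
For the first two variants, take $\Delta=\Theta$. For $\Pmu$, resolve $C_i\lor t_i$ with the clauses $o\lor t_i\lor\ol p$ to get $o\lor t_i$. Then derive $o$, the unit clauses $\ol{t_i}$, and the clauses of $\Phi$. This takes $O(n)$ steps and preserves $(*)$.

In $\DBC$, we delete every clause outside $\Gamma$, add $\Lambda$ as blocked clauses using the variables $x_i$ of any lock, and finish with $\Pi$. For the other systems, it suffices to treat a minimal $P\in\cU$. Indeed, if $P\preceq P'\ne\DBC$, then a $P$-proof is a $P'$-proof, after reordering when $P=\BC$ and $P'=\GER$. We begin by deriving the key $u$ of the lock for $P$.
\begin{itemize}
\item \emph{$P=\BC$.} By $(*)$, every clause containing $\ol u$ contains $o$. So $\ol o\lor u$ is blocked for $u$. Resolve it with $o$.
\item \emph{$P=\SBC$.} Every clause containing $\ol u$ or $\ol{u'}$ contains $o$, $u$, or $u'$. So $\ol o\lor u\lor u'$ is set-blocked for $\{u,u'\}$. Resolve it with $o$ and $u\lor\ol{u'}$.
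\item \emph{$P=\RAT$.} Every clause containing $\ol u$ includes $o$ or some $y_j\lor\ol{v_j}$, and these are clauses of $\Delta$. So $u$ is a RAT.
\item \emph{$P=\SPR$.} Add $u\lor u'$ with the witness $u,u'\mapsto1$, and resolve it with $u\lor\ol{u'}$.
\item \emph{$P=\PR$.} Add $u$ with the witness $u\mapsto1$ and $y_j\mapsto0$ for all $j$.
\item \emph{$P=\SR$.} Add $u$ with the witness $u\mapsto1$ and $y_j\mapsto v_j$ for all $j$.
\end{itemize}
We check the last three witnesses together. Let $D\in\Delta$ be a clause that the witness $\tau$ does not satisfy. If $\tau$ changes no variable of $D$, then $D|_\tau=D\in\Delta|_\alpha$. The only lock clauses that $\tau$ changes without satisfying are the clauses $\ol u\lor y_j\lor\ol{v_j}$ of $\Copy$. So in the remaining case, $(*)$ shows that $D|_\tau$ includes $o$ or one of the clauses $y_j\lor\ol{v_j}$ of $\Copy$. These belong to $\Delta|_\alpha$.

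Next, write $\Lambda$ in the variables $x_i$ of this lock, and add $\ol o\lor\ol u\lor D$ for each $D\in\Lambda$ in order. If $D$ belongs to the gate for $x_i$, this clause is blocked for its literal of $x_i$. The reason is that every earlier clause mentioning $x_i$ contains $o$, contains $u$, or comes from the same gate. Resolving with $o$ and $u$ gives $\Lambda$, and $\Pi$ completes the proof.

Finally, let $P=\GER$, so $\Theta=\Ppl$. Set aside the gates of the lock for $\GER$. The literal $\ol u$ no longer occurs, so $u$ can be added as a blocked clause. The variables $y_j$ and $y'_j$ no longer occur either, so their gates can be restored as blocked clauses in the order $y_1,y'_1,y_2,y'_2,\dots$. Then add the clauses $\ol o\lor\ol u\lor D$ as before. Thus $\{u\}\cup\{\ol o\lor\ol u\lor D : D\in\Lambda\}$ is a blocked extension for $\Theta$, and the proof ends in the same way.
\end{proof}

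For the first two variants, these proofs have clauses of bounded width and at most one witness of length $O(n)$. They therefore contain $O(n)$ literal occurrences.

\subsection{Lower bounds}

Extend base forms to literals and constants by $\base{\ol z}=\base z+1$, $\base0=0$, and $\base1=1$. A local solution \emph{refutes} a set of literals if it fixes all of their base forms to $0$.

No local solution refutes a clause of any of the three variants. For $\Gamma$, this holds because each three-variable constraint becomes either an identity or an equation $f_e=0$ under the base forms. The lock clauses hold identically. Every other clause includes a clause of $\Phi$ or contains a literal with base form $1$.

\begin{lemma}\label{lem:lower}
Let $\Theta$ be one of the three variants, and let $Q\in\cS\setminus\cU$ be different from $\GER$. Then $\size_Q(\Theta)=2^{\Omega(n)}$.
\end{lemma}
\begin{proof}
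Let $M=O(n)$ be the number of variables of $\Theta$, and let $w=\lfloor r/3000\rfloor$. Suppose that a $Q$-proof of $\Theta$ contains fewer than $\exp(w^2/2M)=2^{\Omega(n)}$ clauses in all. We derive a contradiction for large $n$.

\medskip\noindent\textbf{Step 1: Removing wide clauses.}
Under a local solution, call a literal \emph{open} if its base form is not fixed to $0$. Call a clause \emph{wide} if it has more than $w$ open literals and none of its literals has a base form fixed to $1$. A clause that is not wide stays so when the local solution is extended.

Start with the empty assignment. While the proof has wide clauses, some open literal lies in at least a $w/2M$ fraction of them. Extend the local solution by at most $26$ variables so that the base form of this literal becomes $1$. Since $(1-w/2M)^w\le\exp(-w^2/2M)$, no wide clause remains after at most $w$ rounds. Let $\sigma_0$ be the result. It has at most $26w$ variables.

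Call a clause \emph{valid} if it is not refuted by any local solution that extends $\sigma_0$ and has at most $3r/4$ variables. The clauses of $\Theta$ are valid and $\bot$ is not. We will show that every step of the proof preserves validity, which is the desired contradiction.

\medskip\noindent\textbf{Step 2: Two properties of validity.}
\begin{enumerate}
\item[(V1)] A clause of the proof that is not valid is refuted by a local solution that extends $\sigma_0$ and has at most $52w$ variables.
\item[(V2)] If all clauses of $\Delta$ are valid and $\Delta\vdash_1L$, then $L$ is not refuted by any local solution that extends $\sigma_0$ and has at most $2r/3$ variables.
\end{enumerate}
For (V1), let $\sigma$ show that $C$ is not valid. Then $\sigma_0$ fixes no base form of $C$ to $1$, so $C$ has at most $w$ open literals under $\sigma_0$. Let $I$ be the set of the at most $26w$ variables in their base forms. Extend $\sigma$ to $I$, and restrict the result to $\dom(\sigma_0)\cup I$. This local solution still refutes $C$.

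For (V2), suppose that $\sigma$ refutes $L$. We claim that $\base p\equiv_\sigma1$ for every literal $p$ that unit propagation sets to true. This holds for $p\in\ol L$. If $p$ is propagated by $D\in\Delta$, then $\sigma$ refutes $D\setminus\{p\}$ by induction. Unless $\base p\equiv_\sigma1$, an extension of $\sigma$ by at most $26$ variables refutes $D$, contrary to validity. At the conflict, $\sigma$ then refutes a clause of $\Delta$ or fixes a form to both values, and neither is possible.

By (V1) and (V2), every step that adds a clause $C$ with $\Delta\vdash_1C$ preserves validity. This covers resolution and weakening.

\medskip\noindent\textbf{Step 3: Redundancy steps.}
Suppose that all clauses of the current CNF $\Delta\supseteq\Theta$ are valid, and that a redundancy step adds a clause $C$ that is not. Let $\tau$ be its witness, taken from Lemma~\ref{lem:witness} if $Q$ is $\BC$, $\RAT$, or $\SBC$. For a literal $p$, let
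\[
\varphi_p=\base{\tau(p)}.
\]
If $\tau$ mentions variables outside $\Theta$, we give them the base form $0$.

Take a local solution that refutes $C$ as in (V1). Let $J_0$ consist of its domain, the variables of $\varphi_o$, the variables of $\varphi_u$ for every key $u$, and the at most $26\sqrt n$ variables that occur in more than $\sqrt n$ of the forms $(\varphi_v)_{v\in V}$. Then $|J_0|\le53w\le r/54$. By Lemmas~\ref{lem:closure} and~\ref{lem:extend}, the local solution extends to a local solution $\sigma$ with closed domain $J\supseteq J_0$. It still refutes $C$, and it fixes $\varphi_o$ and each $\varphi_u$. We write $\equiv$ for $\equiv_\sigma$.

The witness condition has the following consequence.
\begin{quote}
$(\dagger)$ For $D\in\Theta$, no local solution that extends $\sigma$ by $O(1)$ variables fixes $\varphi_p$ to $0$ for all $p\in D$.
\end{quote}
This is immediate if $\tau$ satisfies $D$. Otherwise $\Delta\vdash_1C\cup D|_\tau$, and such an extension would refute $C\cup D|_\tau$, contrary to (V2). We use $(\dagger)$ as follows. If $O(1)$ clauses of bounded width imply a relation among their variables, then the corresponding forms $\varphi_z$ satisfy that relation under every extension of $\sigma$ by $O(1)$ variables that evaluates them all.

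We now show that
\begin{equation}\label{eq:identity}
\varphi_z\equiv\base z\qquad\text{for all }z\in\var(\Theta).
\end{equation}

\emph{Control variables.} In $\Ppl$ and $\Pse$, the unit clauses give \eqref{eq:identity}. In $\Pmu$, suppose that $\varphi_o\equiv0$. The clauses $C_i\lor t_i$ and $o\lor t_i\lor\ol p$ imply $o\lor t_i$, so $\varphi_{t_i}\equiv1$ for all $i$. This contradicts $(\dagger)$ for $o\lor\ol{t_1}\lor\dots\lor\ol{t_m}$. Hence $\varphi_o\equiv1$, and the clauses $\ol o\lor\ol{t_i}$ give $\varphi_{t_i}\equiv0$. It follows that $(\dagger)$ holds for every $D\in\Phi$, whichever variant we consider.

\emph{Variables of $\Gamma$.} The clauses encoding an equation $e$ imply $f_e=0$, so $f_e(\varphi)\equiv0$. Lemma~\ref{lem:rigid} gives $\varphi_v\equiv v$ for all $v\in V$. The same clauses then give \eqref{eq:identity} for the variables $z_i$.

\emph{Variables of the locks.} We show in Step~4 that $\varphi_u\equiv0$ for every key $u$. When $u=0$, the lock clauses force the base forms, so \eqref{eq:identity} holds for these variables too.

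Since $\sigma$ refutes $C$, equation \eqref{eq:identity} gives $\varphi_p\equiv0$ for all $p\in C$. But $\tau$ satisfies $C$, so either $\varphi_p=1$ for some $p\in C$, or $\varphi_p+\varphi_{p'}=1$ for some $p,p'\in C$. This is a contradiction.

\medskip\noindent\textbf{Step 4: The keys.}
Let $u$ be the key of the lock for a minimal $P\in\cU$, and suppose that $\varphi_u\equiv1$. Since $\cU$ is upward closed, $P\not\preceq Q$. In particular $P\ne\BC$, because $Q$ has redundancy steps.

As $|J|\le n/52$, we can choose $j$ with $v_j,v_{j+1}\notin J$. By Lemma~\ref{lem:few}, $\sigma$ fixes none of $v_j$, $v_{j+1}$, and $v_j+v_{j+1}$. On the other hand, for each $z\in\var(C)$, it fixes $\base z$ to the value of $z$ under $\ol C$. Thus no variable with base form $v_j$ occurs in $C$.
\begin{description}
\item[Case 1] ($P=\DBC$.) The clause $\ol u$ contradicts $(\dagger)$.
\item[Case 2] ($P=\GER$.) Consider the affine space of local solutions that extend $\sigma$ to $v_j$, $v_{j+1}$, and the variables of the forms $\varphi_z$ for $z$ in the two gates with index $j$. These gates give $\varphi_{y'_j}=v_jv_{j+1}$ throughout the space. The pair $(v_j,v_{j+1})$ takes its four values equally often, so the product is $1$ on exactly a quarter of the space. However, the affine function $\varphi_{y'_j}$ is either constant or balanced.
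\item[Case 3] ($P=\SR$, so $Q\preceq\PR$.) The gate for $y_j$ gives $\varphi_{y_j}\equiv v_j$. But $\tau(y_j)\in\{0,1,y_j\}$ and $\base{y_j}=0$, so $\varphi_{y_j}$ is a constant.
\item[Case 4] ($P=\PR$, so $Q\preceq\SPR$.) The gate for $y_j$ gives $\varphi_{y_j}\equiv0$. But $y_j\notin\var(C)=\dom(\tau)$, so $\varphi_{y_j}=v_j$.
\item[Case 5] ($P\in\{\SBC,\SPR\}$ and $Q\in\{\BC,\RAT\}$.) The clauses of $\Pair$ give $\varphi_{u'}\equiv1$, so both $u$ and $u'$ violate \eqref{eq:identity}. But $\tau=\alpha^{\{p\}}$ for some $p\in C$, so only the variable of $p$ can violate \eqref{eq:identity}.
\item[Case 6] ($P\in\{\RAT,\SPR\}$ and $Q\in\{\BC,\SBC\}$.) Here $\tau=\alpha^L$ for some $L\subseteq C$. Since $\base u=0$ and $\varphi_u\equiv1$, we have $u\in L$. By Lemma~\ref{lem:witness}, $\tau$ satisfies the clause $\ol u\lor y_j\lor\ol{v_j}$, or its weakening by some $t_i$ if $\Theta=\Pmu$. It does not satisfy $\ol u$. It does not satisfy $t_i$, since $\varphi_{t_i}\equiv0$. It does not assign $y_j$ or $v_j$, since both have base form $v_j$.
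\end{description}
Each case ends in a contradiction, and together they cover all pairs with $P\not\preceq Q$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\Theta_n=\Ppl$ if $\GER\in\cU$, and $\Theta_n=\Pse$ otherwise. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give all of the bounds except the lower bound for $\GER$ when $\GER\notin\cU$. In that case $\BC\notin\cU$, and Lemmas~\ref{lem:variants} and~\ref{lem:ger} transfer the lower bound from $\BC$ to $\GER$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Theorem~\ref{thm:all} with $\cU=\{P:\RAT\preceq P\}$ and with $\cU=\{\GER,\DBC\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
If $\cU$ contains both or neither of $\BC$ and $\GER$, then $\GER$ is not minimal in $\cU$. The proof of Theorem~\ref{thm:all} then applies to $\Theta_n=\Pmu$, which is minimally unsatisfiable by Lemma~\ref{lem:variants}. Otherwise, $\cU$ contains $\GER$ but not $\BC$, and Lemma~\ref{lem:ger} shows that no minimally unsatisfiable formulas attain the bounds.
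\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:random}}\label{app:random}

We call the eleven terms of a random equation, before cancellation, its \emph{entries}. The first entry is prescribed and the other ten are random. We show that each property fails with probability $o(1)$. Below, $\mathrm e$ is the base of the natural logarithm.

\medskip\noindent\textbf{(R1).}
Fix a set $S$ of $s\le n/26$ equations, of which $s_1$ are vertex equations and $s_2$ are random. By edge expansion, at least $8s_1$ variables occur exactly once in the vertex equations of $S$. Now reveal the prescribed entries of $S$ and then its random entries, and keep count of the variables seen exactly once. An entry raises the count by one if its variable is new, and otherwise it lowers the count by at most one. If $k$ of the random entries are not new, then
\[
|\partial S|\ge8s_1-s_2+10s_2-2k\ge8s-2k .
\]
So $|\partial S|<4s$ requires $k\ge2s$. Whatever has been revealed so far, a random entry fails to be new with probability at most $26s/n$. Hence $k\ge2s$ has probability at most $2^{10s}(26s/n)^{2s}$.

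There are at most $(\mathrm e(K+1)n/s)^s$ choices of $S$. The failure probability is therefore at most $\sum_{1\le s\le\gamma n}(cs/n)^s$, where $c=2^{10}\cdot26^2\cdot\mathrm e(K+1)$. Take $\gamma=1/(2c)$. The $s$th term is then at most $2^{-s}$ and tends to $0$ for fixed $s$, so the sum is $o(1)$.

\medskip\noindent\textbf{(R2).}
Fix $X$ with $|X|=k\ge1$, and consider the $Kk$ equations whose prescribed entry is in $X$. Such an equation meets $X$ in exactly one variable unless it has a random entry in $X$, which has probability at most $10k/n$. The sets with $k\le n/20$ thus contribute at most
\[
\sum_{1\le k\le n/20}\Bigl(\frac{\mathrm en}{k}\Bigr)^k\Bigl(\frac{10k}{n}\Bigr)^{Kk}
=\sum_{1\le k\le n/20}\Bigl(10\mathrm e\Bigl(\frac{10k}{n}\Bigr)^{K-1}\Bigr)^k=o(1).
\]
Each of these equations also meets $X$ in an odd number of variables with probability $\frac12\bigl(1+(1-2k/n)^{10}\bigr)\ge\frac12$. So the sets with $k>n/20$ contribute at most $2^n\cdot2^{-Kn/20}=o(1)$.

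\medskip\noindent\textbf{(R3).}
Fix $X$ and $Y$, and count the equations with prescribed entry in $X$ and first random entry in $Y$. This count is a sum of independent indicators with mean at least $Kn/400$. By the Chernoff bound, it is at least $Kn/800=125000n$, except with probability $\exp(-Kn/3200)$. This survives a union bound over the $4^n$ pairs $(X,Y)$. The expected number of equations with a repeated entry is $O(1)$, so with probability $1-o(1)$ at most $n$ equations have any cancellation. The remaining counted equations meet both sets.

\medskip\noindent\textbf{(R4).}
The number of random entries equal to a given variable is binomial with mean $10K$. So with probability $1-o(1)$, every variable occurs in at most $\log n$ equations. We bound the probability that this degree bound holds and (R4) fails.

Suppose that at least $10^5n$ equations are linked for some family $(N_v)$. At most $n/13$ of them are vertex equations. For each linked random equation $e$, choose a sequence that shows it to be linked, and draw arcs from $e$ to the at most $300$ other equations that the sequence uses. A digraph of out-degree at most $300$ is $601$-colorable. Hence there is a set $Z$ of exactly $100n$ linked random equations with no arcs inside it. Every equation in $Z$ is then linked by a sequence that uses only equations outside $Z$.

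Now fix the family $(N_v)$ and the set $Z$. There are at most $(n+1)^{27n}\cdot2^{Kn}$ ways to do so. Reveal the equations outside $Z$, and assume that they satisfy the degree bound. Call $v$ and $v'$ \emph{near} if $N_v$ and $N_{v'}$ are joined by a sequence that uses at most $300$ of the revealed equations. Each $v$ is near at most
\[
27\,(26\log n+1)^{300}\cdot2\sqrt n\le n^{0.6}
\]
variables, for large $n$. Of any two entries of an equation in $Z$, at least one is random and independent of the other. So each equation in $Z$ independently has two near entries with probability at most $\binom{11}{2}n^{-0.4}\le n^{-1/3}$. The total failure probability is at most
\[
(n+1)^{27n}\cdot2^{Kn}\cdot n^{-100n/3}=o(1). \tag*{$\square$}
\]

\end{document}
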